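\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,booktabs,float}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\fronorm}{\lVert}{\rVert_{\rm F}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}

\title{Length-Squared Sampling for Positive-Semidefinite Matrices\\ from Uniform Draws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharjee, Epperly, Musco, and Tian recently showed that a column of an $n\times n$ positive-semidefinite (psd) matrix can be sampled with probability proportional to its squared norm in $O(n)$ expected time. We give a simpler proof. The algorithm writes down a list of at most $2n$ indices and performs rejection sampling on pairs drawn uniformly from that list. The analysis needs no determinant inequality, no Cauchy--Schwarz inequality, and no subroutine for weighted sampling. It uses only that each entry is bounded by the larger of the two corresponding diagonal entries. As a result, it also applies when the square is replaced by any nonnegative, nondecreasing function of an entry's magnitude.
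\end{abstract}

\section{Introduction}

Many large matrices, such as the kernel matrices of machine learning, are cheap to evaluate at one position but too expensive to write down. Randomized algorithms can often work from a few columns of such a matrix, provided the columns are chosen well. A classical rule is \emph{length-squared sampling}, which weights each column by its squared Euclidean norm \cite{FKV04,DKM06}. Computing these weights takes $n^2$ entry evaluations. For psd matrices, Bhattacharjee, Epperly, Musco, and Tian \cite{BEMT26} showed how to draw an exact sample without computing them.

\subsection{Our Results}

We give a new proof of their main theorem.

\begin{theorem}[Length-squared sampling in linear time; {\cite[Theorem~1]{BEMT26}}]
\label{thm:main}
Given entry access to a nonzero psd matrix $\bA\in\R^{n\times n}$, one can generate an index $I\in[n]$ such that
\[
  \Pr[I=i]=\frac{\norm{\bA_{*,i}}_2^2}{\fronorm{\bA}^2}\qquad\text{for every } i\in[n],
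\]
using an expected $O(n)$ entry queries and $O(n)$ arithmetic operations.
\end{theorem}

As in \cite{BEMT26}, we propose two independent indices and accept or reject the pair. The difference lies in the proposal. We scale the \emph{squared} diagonal entries to have mean one, round them up to positive integers $m_i$, and list each index $i$ exactly $m_i$ times. Since the $m_i$ are integers, a proposal is a uniform draw from the list. Since they are at least one, the product $m_im_j$ dominates both of its factors, and this makes the acceptance probability valid. Since the list has length at most $2n$, the runtime bound is a matter of counting.

\smallskip
\noindent\textbf{What is simplified.}
The proof in \cite{BEMT26} is the simplest we know of, and it is already short. It proposes $i$ with probability $\bA_{ii}/\tr(\bA)$, and besides rejection sampling it rests on three ingredients. Our proof uses none of the three.

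\begin{center}
\small
\begin{tabular}{@{}lll@{}}
\toprule
Step & In \cite{BEMT26} & Here\\
\midrule
Acceptance rule is valid & $\bA_{ij}^2\le\bA_{ii}\bA_{jj}$, by a determinant & $|\bA_{ij}|\le\max\{\bA_{ii},\bA_{jj}\}$\\
There are $O(n)$ rounds & $\tr(\bA)^2\le n\fronorm{\bA}^2$, by Cauchy--Schwarz & the list has length $\le 2n$\\
A round takes $O(1)$ time & a constant-time weighted sampler & two array lookups\\
\bottomrule
\end{tabular}
\end{center}

\noindent
The last ingredient is implicit in \cite{BEMT26}. It is standard, and the alias method \cite{Wal77,Vos91} supplies it, but it needs its own construction and proof: binary search on cumulative weights would give only $O(n\log n)$ operations. The proof in Section~\ref{sec:sampling} includes the whole implementation. The price is a constant factor, since our bound on the expected number of rounds is $4n$ rather than $n$.

\smallskip
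\noindent\textbf{Additional results.}
The appendix contains two supplements, neither of which is needed for Theorem~\ref{thm:main}. The first extends the proof from squares to arbitrary monotone weights, including $\ell_p$ sampling. The second recovers the explicit query counts of \cite[Theorem~4]{BEMT26}.

\subsection{Related Work}

Length-squared sampling goes back to Frieze, Kannan, and Vempala \cite{FKV04}, and rejection sampling to von Neumann \cite{vN51}. Theorem~\ref{thm:main} is due to \cite{BEMT26}, as is the plan of proving it by rejection sampling on pairs of indices proposed from the diagonal. That paper also gives lower bounds and applications, which we do not revisit. Drineas and Mahoney \cite{DM05} used squared diagonal entries as sampling weights for the Nystr\"om method.

A list with rounded-up multiplicities is also a known device. Bringmann and Larsen \cite{BL13} use one as an alternative to the alias method, with a rejection step that undoes the rounding. Our observation is that here the rounding should be kept, because it is what makes the proposal dominate the target. Unrounded squared diagonal entries would not work. For $\bA=\left[\begin{smallmatrix}1&t\\t&t^2\end{smallmatrix}\right]$ with small $t>0$, they would propose the pair $(1,2)$ with probability about $t^4$, while its target probability is about $t^2$.

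\subsection{Notation and Access Model}

We write $[n]=\{1,\dots,n\}$, $\bA_{*,i}$ for column $i$ of $\bA$, $\fronorm{\bA}^2=\sum_{i,j}\bA_{ij}^2$, and $\be_i$ for the $i$th standard basis vector. A real matrix $\bA$ is psd when it is symmetric and $\bx^\top\bA\bx\ge0$ for every $\bx$. A query reveals one entry of $\bA$. We charge unit cost for real arithmetic, comparisons, array accesses, and drawing a uniform integer or real number from a given range.

\section{Length-Squared Sampling from a List}
\label{sec:sampling}

Algorithm~\ref{alg:list} samples a position of $\bA$ with probability proportional to the square of its entry. Either coordinate of that position is then a length-squared sample.

\begin{algorithm}[H]
\caption{Entry-squared and length-squared sampling from a list}
\label{alg:list}
\begin{algorithmic}[1]
\Require Nonzero psd matrix $\bA\in\R^{n\times n}$.
\Ensure A pair $(I,J)$ that equals $(i,j)$ with probability $\bA_{ij}^2/\fronorm{\bA}^2$.
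\State Query the diagonal and set $\mu=\frac1n\sum_{i}\bA_{ii}^2$.
\State Write a list $L$ containing $m_i=1+\lfloor\bA_{ii}^2/\mu\rfloor$ copies of each $i\in[n]$.
\While{\texttt{true}}
\State Read $I$ and $J$ from two independent, uniformly random positions of $L$.
\State With probability $\bA_{IJ}^2/(\mu\, m_Im_J)$, \textbf{return} $(I,J)$.\label{line:accept}
\EndWhile
\end{algorithmic}
\end{algorithm}

Positive semidefiniteness enters only through the following standard fact.

\begin{fact}[The diagonal dominates]
\label{fact:max}
If $\bA$ is psd, then $|\bA_{ij}|\le\max\{\bA_{ii},\bA_{jj}\}$ for all $i,j$.
\end{fact}

\noindent
Indeed, $0\le(\be_i\pm\be_j)^\top\bA(\be_i\pm\be_j)=\bA_{ii}+\bA_{jj}\pm2\bA_{ij}$. The next theorem contains Theorem~\ref{thm:main}.

\begin{theorem}[Entry-squared sampling]
\label{thm:pairs}
For nonzero psd $\bA$, the output of Algorithm~\ref{alg:list} satisfies
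\[
  \Pr[(I,J)=(i,j)]=\frac{\bA_{ij}^2}{\fronorm{\bA}^2}
  \qquad\text{and}\qquad
  \Pr[I=i]=\frac{\norm{\bA_{*,i}}_2^2}{\fronorm{\bA}^2}
  \qquad\text{for all } i,j\in[n].
\]
The expected numbers of entry queries and arithmetic operations are $O(n)$.
\end{theorem}

\begin{proof}
Fact~\ref{fact:max} gives $\mu>0$, since $\bA\ne0$. It also gives $\bA_{ij}^2\le\mu\max\{m_i,m_j\}\le\mu\,m_im_j$, so line~\ref{line:accept} specifies a probability. The list has length $\ell\le\sum_i(1+\bA_{ii}^2/\mu)=2n$, and a round returns $(i,j)$ with probability
\[
  \frac{m_i}{\ell}\cdot\frac{m_j}{\ell}\cdot\frac{\bA_{ij}^2}{\mu\,m_im_j}=\frac{\bA_{ij}^2}{\mu\ell^2}.
\]
The diagonal pairs alone contribute $n/\ell^2\ge1/(4n)$. Rounds are independent and identically distributed, so the expected number of rounds is at most $4n$, and the output is $(i,j)$ with probability proportional to $\bA_{ij}^2$. Summing over $j$ and using symmetry gives the law of $I$. Finally, the setup costs $O(n)$ queries and operations, and each round costs $O(1)$.
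\end{proof}

The algorithm does not need a floor instruction: all the $m_i$ can be found by repeated subtraction in $O(n)$ steps in total. The proof also gives a tail bound. More than $R$ rounds occur with probability at most $(1-1/(4n))^R\le\mathrm{e}^{-R/(4n)}$. Hence, for $\delta\in(0,1/2]$, the numbers of queries and operations are $O(n\log(1/\delta))$ with probability at least $1-\delta$.

\appendix
\section{Additional Results}

\subsection{Extension to Monotone Weights}

\begin{theorem}[Sampling with monotone weights]
\label{thm:monotone}
Let $\bA\in\R^{n\times n}$ be psd, let $f\colon[0,\infty)\to[0,\infty)$ be nondecreasing, and suppose that the numbers $\bM_{ij}=f(|\bA_{ij}|)$ are not all zero. Then a pair $(i,j)$ can be sampled with probability proportional to $\bM_{ij}$ using an expected $O(n)$ entry queries, evaluations of $f$, and arithmetic operations.
\end{theorem}

\begin{proof}
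Fact~\ref{fact:max} and monotonicity give $0\le\bM_{ij}\le\max\{\bM_{ii},\bM_{jj}\}$. Apart from symmetry, this is the only property of the numbers $\bA_{ij}^2$ used in the proof of Theorem~\ref{thm:pairs}. Replace each $\bA_{ij}^2$, including those on the diagonal, by $\bM_{ij}$ in the algorithm and in that proof.
\end{proof}

Taking $f(x)=x^p$ gives the $O(n)$-time $\ell_p$ sampling of \cite[Appendix~A.1]{BEMT26}. The argument there uses the bound $\bM_{ij}\le\sqrt{\bM_{ii}\bM_{jj}}$, which can fail by an arbitrarily large factor for other $f$. For example, $f(x)=\min\{x^2,1\}$ and $\bA=\left[\begin{smallmatrix}t&1\\1&1/t\end{smallmatrix}\right]$ with $t>1$ give $\bM_{12}=t\sqrt{\bM_{11}\bM_{22}}$.

\subsection{Saving a Constant Factor in the Queries}

Some rounds of Algorithm~\ref{alg:list} can be rejected without querying $\bA_{IJ}$, by the standard squeeze technique \cite[Chapter~II]{Dev86}.

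\begin{proposition}[Explicit query bounds]
Algorithm~\ref{alg:list} can be implemented, with the same output law and the same bounds on arithmetic, so that it makes at most $2n$ queries in expectation. Moreover, for each $\delta\in(0,1)$, it makes at most $n+\lceil n\log(1/\delta)\rceil$ queries with probability at least $1-\delta$.
\end{proposition}

\begin{proof}
Put $w_i=\bA_{ii}^2/\mu$, so that $\sum_iw_i=n$. The proof of Fact~\ref{fact:max} shows that $|\bA_{ij}|\le(\bA_{ii}+\bA_{jj})/2$. By convexity of the square,
\begin{equation}
\label{eq:squeeze}
  \frac{\bA_{ij}^2}{\mu}\le\frac{w_i+w_j}{2}\le m_im_j.
\end{equation}
Implement line~\ref{line:accept} by drawing $U$ uniformly from $[0,m_Im_J)$ and returning if $U<\bA_{IJ}^2/\mu$. Call a round \emph{live} if $U<(w_I+w_J)/2$. By \eqref{eq:squeeze}, only live rounds can return, so we query $\bA_{IJ}$ only in those rounds.

A round is live with probability $\sum_{i,j}(w_i+w_j)/(2\ell^2)=n^2/\ell^2$, and it returns with probability at least $n/\ell^2$. The number of live rounds is therefore geometric with success probability at least $1/n$. Its mean is at most $n$, and it exceeds $R$ with probability at most $\mathrm{e}^{-R/n}$. Adding the $n$ diagonal queries gives both bounds.
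\end{proof}

\end{document}
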